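\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathcal M}
\newcommand{\I}{\mathcal I}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\OP}{\mathrm{OP}}
\newcommand{\OW}{\mathrm{OP}_{W}}
\newcommand{\OK}{\mathrm{OP}_{KN}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\e}{\mathbf e}

\begin{document}

\title{Connes' trace formula on Lorentz ideals and the regularity of symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The trace of a pseudo-differential operator on $\R^n$ is the integral of its symbol as soon as both are defined. We study the same principle for Dixmier traces on a Lorentz ideal $\M_\psi$, where $\psi\circ\exp$ varies regularly. For the Kohn--Nirenberg quantization of measurable symbols, it holds if and only if $\psi(t^2)/\psi(t)\to1$. For the Weyl quantization, it holds for all such $\psi$ on the whole class $S(1,g)$ of any H\"ormander metric $g$. With $m$ derivatives the error is $O(1/m)$, and this order is attained. In particular, we construct positive operators in the weak trace class, with nonnegative $C^m_b$ symbols, which obey a Weyl law with a constant different from the one given by the phase space volume.
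\end{abstract}

\maketitle

{\small{\bf Keywords:} Dixmier traces, Lorentz spaces, Connes' trace theorem, rough symbols, H\"ormander--Weyl calculus, Weyl law}

\section*{Introduction}

This paper concerns the formula which expresses a Dixmier trace \cite{Dix} of a pseudo-differential operator through its symbol. Since Connes' trace theorem \cite{Co}, such formulas have been the main practical way to evaluate singular traces, because they require no knowledge of singular values. The versions in the literature all restrict where the symbol is large or how it oscillates. Our purpose is to find out how much of this is needed.

\medskip

We start from the ordinary trace. Put $\e(t)=e^{2\pi it}$ and $\hat u(\xi)=\int \e(-x\cdot\xi)u(x)\,dx$. The Kohn--Nirenberg and Weyl operators with symbol $f$ are
\begin{align*}
\OK(f)u(x)&=\int \e(x\cdot\xi)f(x,\xi)\hat u(\xi)\,d\xi,\\
\OW(f)u(x)&=\iint \e((x-y)\cdot\xi)f\big(\tfrac{x+y}2,\xi\big)u(y)\,dy\,d\xi .
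\end{align*}
For either quantization, it is classical that $\Tr\OP(f)=\int f$ whenever $\OP(f)$ is of trace class and $f$ is integrable. No smoothness is involved.

Now let $\psi:[0,\infty)\to[0,\infty)$ be concave, increasing and unbounded, with $\psi(0)=0$. Following Gayral and Sukochev \cite{GS}, we assume throughout that $\psi$ has an \emph{exponentiation index} $k_\psi\in[0,\infty)$:
\begin{equation}\label{index}
\lim_{t\to\infty}\frac{\psi(t^\alpha)}{\psi(t)}=\alpha^{k_\psi},\qquad\alpha>0.
\end{equation}
The classical case $\psi(t)=\log(1+t)$ has index $1$, and $\log(1+\log(1+t))$ has index $0$. We also fix an exponentiation invariant extended limit $\omega$. These data define a Dixmier trace $\Tr_{\psi,\omega}$ on the Lorentz ideal $\M_\psi(L^2(\R^n))$. The same construction defines a Dixmier integral $\int_{\psi,\omega}$ on the Lorentz space $\M_\psi(\R^{2n})$; see Section \ref{s1}. The singular form of the trace formula is
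\begin{equation}\label{TF}
\Tr_{\psi,\omega}\big(\OP(f)\big)=\int_{\psi,\omega}f .
\end{equation}
We call a symbol $f$ \emph{admissible} for a given quantization if both sides are defined, that is, if $f\in\M_\psi(\R^{2n})$ and $\OP(f)\in\M_\psi(L^2(\R^n))$.

Two families of results give sufficient conditions for \eqref{TF}. The first belongs to the H\"ormander--Weyl calculus. Building on work of Nicola and Rodino \cite{NR}, Gayral and Sukochev proved the following.

\begin{theorem}[{\cite[Section 5]{GS}}]\label{known}
Suppose that $\M_\psi$ has the extrapolation description of \cite[Section 2]{GS}. Let $g$ be a H\"ormander metric whose Planck function lies in some $L^q(\R^{2n})$, $q<\infty$, and let $M\in\M_\psi(\R^{2n})$ be a $g$-continuous and temperate weight. Then every $f\in S(M,g)$ is admissible for $\OW$ and satisfies \eqref{TF}.
\end{theorem}

The second family uses Kohn--Nirenberg symbols and replaces smoothness by a modulation condition. Kalton, Lord, Potapov and Sukochev \cite{KLPS} treat compactly supported operators with $\iint_{|\xi|>t}|f|^2=O(t^{-n})$. Goffeng and Usachev \cite{GU} extend this to other weak Lorentz ideals. Both integrate the symbol over balls in $\xi$, so the region where $f$ is large is fixed in advance. More recent work treats Carnot manifolds \cite{McD}, operator-valued symbols \cite{MXZ}, and operators for which a non-classical Weyl law is already known \cite{PT1,PT2}.

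The comparison with the ordinary trace suggests the following question.

\medskip
\emph{Does \eqref{TF} hold for every admissible symbol? If not, for which ideals does it hold, and how much regularity restores it on the others?}
\medskip

For the Kohn--Nirenberg quantization, the answer is decided by the exponentiation index.

\begin{theorem}\label{A}
Formula \eqref{TF} holds for all measurable symbols admissible for $\OK$ if and only if $k_\psi=0$, that is, if and only if $\psi(t^2)/\psi(t)\to1$.

If $k_\psi>0$, it fails for a positive operator with compactly supported kernel and bounded symbol. For $\psi(t)=\log(1+t)$, this operator can be taken in the weak trace class, with symbol in weak $L^1$.
\end{theorem}

So for the classical Dixmier trace, the modulation condition cannot be replaced by membership in weak $L^1$. On slowly growing ideals, such as the $\log\log$ ideal, no condition at all is needed.

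For the Weyl quantization we find the exact amount of smoothness required when $k_\psi>0$. Let $C^m(g)$ denote the symbols which satisfy the estimates of $S(1,g)$ up to order $m$. For the Euclidean metric this is $C^m_b(\R^{2n})$. Put
$$\gamma:=\log2-\tfrac12>0 .$$

\begin{theorem}\label{B}
Let $g$ be any H\"ormander metric, and let $m\ge1$ be an integer.
\begin{enumerate}
\item[(i)] Formula \eqref{TF} holds for every $f\in S(1,g)$ admissible for $\OW$.
\item[(ii)] There are constants $C_0,c_0$, depending only on $g$, such that every admissible $f\in C^m(g)$ satisfies, with $T=\OW(f)$,
$$\Big|\Tr_{\psi,\omega}(T)-\int_{\psi,\omega}f\Big|\le C_0\Big(\big(1+\tfrac{c_0}m\big)^{k_\psi}-1\Big)\Big(\Tr_{\psi,\omega}|T|+\int_{\psi,\omega}|f|\Big).$$
In particular, one derivative suffices for \eqref{TF} when $k_\psi=0$.
\item[(iii)] There is an admissible $f\in C^m_b(\R^{2n})$ with $f\ge0$, $\OW(f)\ge0$ and
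$$\Tr_{\psi,\omega}\big(\OW(f)\big)=\Big(1+\frac{\gamma}{2m+\log2}\Big)^{k_\psi}\int_{\psi,\omega}f,\qquad \int_{\psi,\omega}f>0 .$$
\end{enumerate}
\end{theorem}

Part (i) removes the weight, the decay of the Planck function and the extrapolation hypothesis from the trace identity of Theorem \ref{known}. It covers, for instance, the class $S^0_{0,0}$, which has no asymptotic symbolic calculus. Together, the three parts show that for $1\le m\le\infty$, formula \eqref{TF} holds for all admissible symbols in $C^m_b$ exactly when $m=\infty$ or $k_\psi=0$.

The failure has nothing to do with extended limits. It already appears in ordinary eigenvalue asymptotics.

\begin{theorem}\label{C}
For each integer $m\geq1$ there is $0\le f\in C^m_b(\R^{2n})$ such that $T=\OW(f)$ is positive and compact and, as $\lambda\downarrow0$,
\begin{align*}
\lambda\,\#\{j:\lambda_j(T)>\lambda\}&\longrightarrow\log\Big(1+\frac1{2m+\log2}\Big),\\
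\lambda\,\big|\{f>\lambda\}\big|&\longrightarrow\log\Big(1+\frac1{2m+\log2+\gamma}\Big).
\end{align*}
\end{theorem}

By Corollary \ref{eig}, two such limits must agree when $f\in C_b^\infty$. Let us also say what is not proved here. Admissibility is a hypothesis of our positive results, and we give no new criterion for it. We do not know whether the one derivative in Theorem \ref{B}(ii) can be dropped when $k_\psi=0$.

\medskip

The positive results come from one criterion, proved in Section \ref{s1}. We look for a cut-off which is bounded both as a function and as an operator, equals $1$ on the largest values of the symbol and on the leading singular vectors, and has polynomial $L^2$ norm. Section \ref{2} builds it for measurable symbols. That construction borrows the hyperbolic region of Cwikel \cite{Cw} and a triangular version of the analytic cut-offs used in the interpolation of Hardy spaces \cite{Ki,Pi}. Section \ref{3} builds it for smooth symbols, using the confinement estimate of Bony and Lerner \cite{BL}.

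The counterexamples of Section \ref{4} start from a state on $\C^3$ whose Wigner function is nonnegative and whose Wigner entropy (cf.\ \cite{VHC}) exceeds its von Neumann entropy by $\gamma$. In tensor powers, the operator and its symbol then carry their mass at exponentially different scales. Tensor powers and concentration are used in a related way to prove that Hadamard and Fourier matrices are not rigid \cite{AW,DL}. To pass to Kohn--Nirenberg symbols we use magnetic translations \cite{Zak} and comb states as in \cite{GKP}.

\section{Preliminary results}\label{s1}

We first fix notation and recall the construction of Dixmier traces. We then reduce \eqref{TF} to the existence of suitable cut-offs (Proposition \ref{crit}).

\subsection{Notations}
The letter $\tau$ denotes either the operator trace on $L^2(\R^n)$ or the Lebesgue integral on $\R^{2n}$. Accordingly, an \emph{element} $x$ is a compact operator or a measurable function, and $\|x\|_p$ is its Schatten or Lebesgue norm. We write $\mu(x,t)$ for the singular value function or the decreasing rearrangement \cite{FK}, and we put
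$$n(x,\lambda)=\tau\big(\chi_{(\lambda,\infty)}(|x|)\big),\qquad K(x,t)=\int_0^t\mu(x,s)\,ds .$$
Both quantizations are continuous on tempered distributions and unitary from $L^2(\R^{2n})$ onto the Hilbert--Schmidt class:
\begin{equation}\label{unitary}
\Tr\big(\OP(f)\OP(h)^*\big)=\int f\bar h .
\end{equation}

For an integer $N$ we choose a projection $P_N(x)$ with $\tau(P_N(x))\le N$ as follows. For an operator, it projects onto the first $N$ left singular vectors. For a function, it is the indicator of a set of measure $N$ on which $|x|$ is largest. In both cases
$$\|P_N(x)x\|_1=K(x,N),\qquad \mu\big((1-P_N(x))x,s\big)=\mu(x,N+s).$$

\subsection{Lorentz spaces and Dixmier traces}
Only the behaviour of $\mu(x,t)$ at infinity matters here, so we define $\M_\psi$ by $\sup_{t\ge1}K(x,t)/\psi(t)<\infty$. All our counterexamples are bounded. By \eqref{index}, $\psi(t)=O((\log t)^{k_\psi+1})$. Hence, for $x\in\M_\psi$,
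\begin{equation}\label{decay}
\mu(x,t)\le K(x,t)/t=O(t^{-1+\eps}),\qquad t\to\infty,\quad\eps>0 .
\end{equation}
Thus bounded elements of $\M_\psi$ lie in $L^p$ for all $p>1$. In particular, admissible symbols are square integrable.

The extended limit $\omega$ is a state on $L^\infty(1,\infty)$ which vanishes on functions tending to $0$ at infinity and is invariant under $t\mapsto t^\alpha$ for all $\alpha>0$. The functional
$$\tau_{\psi,\omega}(x)=\omega\Big(\Big[t\mapsto\frac{K(x,t)}{\psi(t)}\Big]\Big),\qquad 0\le x\in\M_\psi,$$
is additive \cite[Section 1.3]{GS}. Its linear extension vanishes on $L^1$ and is denoted by $\Tr_{\psi,\omega}$ or $\int_{\psi,\omega}$. The invariance of $\omega$ and \eqref{index} give
\begin{equation}\label{scale}
\omega\Big(\Big[t\mapsto\frac{K(x,t^\alpha)}{\psi(t)}\Big]\Big)=\alpha^{k_\psi}\,\tau_{\psi,\omega}(|x|),\qquad\alpha>0 .
\end{equation}

\begin{lemma}\label{trunc}
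For every $x\in\M_\psi$, we have
$$\tau_{\psi,\omega}(x)=\omega\Big(\Big[t\mapsto\frac{\tau(P_{\lfloor t\rfloor}(x)x)}{\psi(t)}\Big]\Big).$$
\end{lemma}

\begin{proof}
Write $x=\sum_{j=0}^3i^jx_j$, where the $x_j$ are the positive and negative parts of the real and imaginary parts of $x$. Put $N=\lfloor t\rfloor$. Let $y$ run over $x,x_0,\dots,x_3$, and let $P$ be the supremum of the five projections $P_N(y)$. Then $\tau(P)\le5N$, so $|\tau((P-P_N(y))y)|\le5N\mu(y,N)$. Therefore
\begin{equation}\label{four}
\Big|\tau(P_N(x)x)-\sum_ji^jK(x_j,N)\Big|\le5N\sum_y\mu(y,N).
\end{equation}
For fixed $\alpha<1$ and large $t$, we have $N\mu(y,N)\le2(K(y,t)-K(y,t^\alpha))$. By \eqref{scale} with $\alpha\uparrow1$, the state $\omega$ annihilates $N\mu(y,N)/\psi(t)$. Since $K(x_j,t)-K(x_j,N)\to0$, the claim follows.
\end{proof}

\subsection{A criterion for the trace formula}

\begin{prop}\label{crit}
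Let $f$ be admissible and $T=\OP(f)$. Suppose that there are constants $C_0$ and $\kappa\ge1$ and, for all large $N$, functions $h_N$ such that, with $H_N=\OP(h_N)$:
\begin{enumerate}
\item[(a)] $\|h_N\|_\infty\le C_0$ and $\|H_N\|\le C_0$;
\item[(b)] $\|h_N\|_2^2=O(N^\kappa)$;
\item[(c)] $\int P_N(f)f(1-\bar h_N)=O(1)$ and $\Tr\big(P_N(T)T(1-H_N^*)\big)=O(1)$.
\end{enumerate}
Then
$$\Big|\Tr_{\psi,\omega}(T)-\int_{\psi,\omega}f\Big|\le C_0(\kappa^{k_\psi}-1)\Big(\Tr_{\psi,\omega}|T|+\int_{\psi,\omega}|f|\Big).$$
\end{prop}

\begin{proof}
Fix $\alpha>\kappa$, and let $(x,y)$ be $(f,h_N)$ or $(T,H_N)$. By (c),
$$\tau(xy^*)=\tau(P_N(x)x)+\tau\big((1-P_N(x))xy^*\big)+O(1).$$
The middle term on the right is bounded in modulus by
$$\int_0^\infty\mu(x,N+s)\mu(y,s)\,ds\le C_0\big(K(x,N^\alpha)-K(x,N)\big)+\|y\|_2\Big(\int_{N^\alpha}^\infty\mu(x,s)^2ds\Big)^{1/2}.$$
The last product tends to $0$ by (b) and \eqref{decay}. By \eqref{unitary}, $\tau(xy^*)$ is the same for the two pairs. Hence
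\begin{equation}\label{pointwise}
\Big|\Tr(P_N(T)T)-\int P_N(f)f\Big|\le C_0\sum_{x\in\{f,T\}}\big(K(x,N^\alpha)-K(x,N)\big)+O(1).
\end{equation}
Take $N=\lfloor t\rfloor$, divide by $\psi(t)$ and apply $\omega$. Then use Lemma \ref{trunc} and \eqref{scale}, and let $\alpha\downarrow\kappa$.
\end{proof}

\section{Dixmier traces and Kohn--Nirenberg symbols}\label{2}

In this section we prove the positive half of Theorem \ref{A}. It follows from the next proposition, in which the set $E$ and the projection $P$ are arbitrary and unrelated. We make no attempt to optimize the exponent $22$.

\begin{prop}\label{cutoff}
Let $N\ge2$, let $E\subset\R^{2n}$ have measure at most $N$, and let $P$ be an orthogonal projection on $L^2(\R^n)$ of rank at most $N$. There is a function $h$ such that
$$\|h\|_\infty\le25,\qquad\|\OK(h)\|\le25,\qquad\|h\|_2^2\le CN^{22},$$
$$|1-h|\le20/N\ \text{ a.e.\ on }E,\qquad\|P(1-\OK(h))P\|\le20/N,$$
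where $C$ is an absolute constant.
\end{prop}

\begin{proof}
Let $F$ be the Fourier transform, and let $\I_h$ be the integral operator with kernel $h(x,\xi)\e(x\cdot\xi)$, so that $\OK(h)=\I_hF$. Put $Q=FPF^*$. If $(u_j)$ is an orthonormal basis of the range of $P$, set $p=\sum|u_j|^2$ and $q=\sum|\hat u_j|^2$. Let $E_x$ and $E^\xi$ be the sections of $E$. Choose strictly positive functions $r,s$ on $\R^n$ with
$$r(x)\ge p(x)+|E_x|,\qquad s(\xi)\ge q(\xi)+|E^\xi|,\qquad\int r\le3N,\qquad\int s\le3N .$$
Put $\ell(x,\xi)=r(x)s(\xi)$ and $\lambda=N^{-10}$. Note that $|\{\ell\ge a\}|\le9N^2/a$ for $a>0$. The function $h$ will be a sum of three terms.

\emph{Step 1: the region $\ell\ge\lambda$.}
Let $L=10\log N$ and $\theta(u)=2(1-|u|/2L)_+-(1-|u|/L)_+$. Then $0\le\theta\le1$, with $\theta=1$ on $[-L,L]$ and $\theta=0$ outside $[-2L,2L]$. Each of the two triangle functions is the Fourier transform of a probability measure. So $\theta(u)=\int e^{iyu}d\beta(y)$ with $\|\beta\|\le3$, and
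$$\I_{\theta(\log\ell)}=\int r^{iy}\,F^*\,s^{iy}\,d\beta(y)$$
has norm at most $3$. Let $h_1=\theta(\log\ell)$ where $\ell\le N^{10}$, and $h_1=1$ elsewhere. This modification has $L^2$ norm at most $3N^{-4}<1$. Thus
$$0\le h_1\le1,\qquad h_1=1\text{ on }\{\ell\ge\lambda\},\qquad\|\I_{h_1}\|\le4,\qquad\|h_1\|_2^2\le9N^{22}.$$
Put $B=F^*-\I_{h_1}$, so that $\|B\|\le5$. Let $\Pi_a$ and $\Pi'_b$ be the multiplications by the indicators of $\{r\ge a\}$ and $\{s\ge b\}$. Then
\begin{equation}\label{stair}
\Pi_aB\,\Pi'_b=0\qquad\text{whenever }ab\ge\lambda .
\end{equation}

\emph{Step 2: the rest of $E$.}
Let $h_2=\chi_E(1-h_1)$. This function is supported in $E\cap\{\ell<\lambda\}$. By the Cauchy--Schwarz inequality,
$$|\langle\I_{h_2}u,v\rangle|\le\sqrt\lambda\iint_E\frac{|u(\xi)|}{\sqrt{s(\xi)}}\,\frac{|v(x)|}{\sqrt{r(x)}}\,dx\,d\xi\le N^{-5}\|u\|_2\|v\|_2 .$$

\emph{Step 3: the rest of $P$.}
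We need an operator which agrees with $B$ between $P$ and $Q$ and has a uniformly small kernel. Let $V$ be the operator with kernel
$$V(x,y)=P(x,y)\big(1+\sgn(r(y)-r(x))\big).$$
Then $V+V^*=2P$, and $\|V(x,\cdot)\|_2\le2\sqrt{p(x)}$. Moreover, $V$ leaves each subspace $L^2(\{r<a\})$ invariant.

As $V$ is accretive, $R=(1+N^2V)^{-1}$ exists, is a contraction, and leaves the same subspaces invariant. If $v=Ru$, then
$$\|u\|^2\ge\operatorname{Re}\langle u,v\rangle=\|v\|^2+N^2\|Pv\|^2 ,$$
so $\|PR\|\le1/N$. Hence $A=1-R=N^2VR$ satisfies
$$\|A\|\le2,\qquad\|P(1-A)\|\le1/N,\qquad\Pi_aA=\Pi_aA\Pi_a,\qquad\|A(x,\cdot)\|_2\le2N^2\sqrt{p(x)} .$$
Construct $A'$ in the same way from $Q$ and $s$, and set $Y=ABA'^*$. Then
$$\|Y\|\le20,\qquad\|Y\|_2\le20N^{5/2},\qquad\|P(B-Y)Q\|\le15/N .$$
For $ab\ge\lambda$, \eqref{stair} gives
$$\Pi_aY\Pi'_b=\Pi_aA\,(\Pi_aB\Pi'_b)\,A'^*\Pi'_b=0 .$$
Taking $a$ and $b$ rational, we see that the kernel of $Y$ vanishes almost everywhere on $\{\ell>\lambda\}$. On the complement of this set,
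$$|Y(x,\xi)|\le\|A(x,\cdot)\|_2\,\|B\|\,\|A'(\xi,\cdot)\|_2\le20N^4\sqrt{\ell(x,\xi)}\le20/N .$$
So $Y=\I_{h_3}$ for a function $h_3$ with $\|h_3\|_\infty\le20/N$.

Finally, put $h=h_1+h_2+h_3$. We have $0\le h_1+h_2\le1$, and $h_1+h_2=1$ on $E$. Also
$$P(1-\OK(h))P=P(B-Y-\I_{h_2})QF .$$
All five estimates follow.
\end{proof}

\begin{theorem}\label{KNpos}
Let $f$ be admissible for $\OK$ and $T=\OK(f)$. Then
$$\Big|\Tr_{\psi,\omega}(T)-\int_{\psi,\omega}f\Big|\le25\,(22^{k_\psi}-1)\Big(\Tr_{\psi,\omega}|T|+\int_{\psi,\omega}|f|\Big).$$
In particular, \eqref{TF} holds when $k_\psi=0$.
\end{theorem}

\begin{proof}
Apply Proposition \ref{cutoff} with $2N$ in place of $N$. Take for $E$ the support of $P_N(f)$, and for $P$ the projection onto the span of the first $N$ left and right singular vectors of $T$. Since $P_N(T)T=P\,P_N(T)T\,P$, both quantities in Proposition \ref{crit}(c) are $O(\psi(N)/N)$.
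\end{proof}

\begin{rem}
We used only that the Fourier transform is unitary and has a kernel of modulus one. Theorem \ref{KNpos} therefore holds on every infinite second countable locally compact abelian group, and in particular on tori.
\end{rem}

\section{Dixmier traces and H\"ormander--Weyl symbols}\label{3}

Here we prove parts (i) and (ii) of Theorem \ref{B}. The cut-off will be a smoothed indicator of a neighbourhood of the set where the symbol is large. With $m$ derivatives, it can be chosen so that $\kappa=1+O(1/m)$ in Proposition \ref{crit}.

\subsection{H\"ormander metrics}
Let $\sigma$ be the symplectic form on $\R^{2n}$. For a positive definite quadratic form $G$, put $G^\sigma(Y)=\sup_{G(X)=1}\sigma(X,Y)^2$. A \emph{H\"ormander metric} is a slowly varying family $(g_z)_{z\in\R^{2n}}$ of such forms which satisfies $g_z\le Cg_z^\sigma$ and is temperate: for some $s_0$,
\begin{equation}\label{temp}
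\big(g_w(X)/g_z(X)\big)^{\pm1}\le C\big(1+g_z^\sigma(z-w)\big)^{s_0}.
\end{equation}
The space $C^m(g)$ consists of the $C^m$ functions for which
$$\|f\|_{m,g}=\max_{j\le m}\ \sup_{z}\ \sup_{g_z(X)\le1}|\partial_X^jf(z)|$$
is finite, and $S(1,g)=\bigcap_mC^m(g)$. We use two standard facts \cite[Lemma 18.4.4 and Theorem 18.6.3]{Hor}; see also \cite[Chapter 2]{Le}.

\begin{enumerate}
\item[(H1)] There are $\rho>0$ and points $z_\nu$ such that, with $g_\nu=g_{z_\nu}$, the ellipsoids $U_\nu=\{z:g_\nu(z-z_\nu)\le\rho^2\}$ have bounded overlap, and $g_z$ is uniformly equivalent to $g_\nu$ on $U_\nu$. There is a partition of unity $\vf_\nu\ge0$, bounded in $S(1,g)$, with $\vf_\nu$ supported in the concentric ellipsoid of radius $\rho/2$.
\item[(H2)] There is an integer $l_0$ such that $\|\OW(a)\|\le C\|a\|_{l_0,g}$ for all $a\in S(1,g)$.
\end{enumerate}

The inequality $g\le Cg^\sigma$ implies $\inf_\nu|U_\nu|>0$. Define
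$$d(\nu,\nu')=1+\min\{g_\nu^\sigma(z-z'):z\in U_\nu,\ z'\in U_{\nu'}\}.$$
The next lemma is essentially contained in \cite{BL,Hor,Le}. We prove it because the number of derivatives matters to us.

\begin{lemma}\label{conf}
There is an integer $b$, depending only on $g$, such that the following holds for all $\nu$ and all $R\ge1$.
\begin{enumerate}
\item[(i)] At most $CR^b$ indices $\nu'$ satisfy $d(\nu,\nu')\le R$. The union of the corresponding $U_{\nu'}$ has measure at most $CR^b|U_\nu|$.
\item[(ii)] If $j\ge2b^2$ and $a$ is smooth and supported in $U_\nu$, then
$$\sum_{\nu':\,d(\nu,\nu')>R}\|\OW(a)\OW(\vf_{\nu'})\|\le C_j\|a\|_{j+l_0,g}\,R^{-j/(2b)} .$$
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $d(\nu,\nu')\le R$, then $(g_{\nu'}/g_\nu)^{\pm1}\le CR^{s_0}$ by \eqref{temp}. Hence $|U_{\nu'}|\ge cR^{-ns_0}|U_\nu|$. Since $g_\nu\le Cg_\nu^\sigma$, the set $U_{\nu'}$ lies in $\{z:g_\nu(z-z_\nu)\le CR^{s_0+1}\}$. The bounded overlap now gives (i).

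(ii) Put $G=g_\nu+g_{\nu'}$, and let $D^2$ be the minimum of $G^\sigma(z-z')$ over $U_\nu\times U_{\nu'}$. For a minimizing pair $(z,z')$, there is a point $w$ with $D^2=g_\nu^\sigma(z-w)+g_{\nu'}^\sigma(w-z')$. Comparing $g_z$ and $g_{z'}$ with $g_w$ by \eqref{temp}, we get $g_\nu^\sigma\le C(1+D^2)^{2s_0}g_{\nu'}^\sigma$. Thus
$$d(\nu,\nu')\le C(1+D)^{4s_0+2}.$$

Suppose that $D\ge1$. By separation of convex sets, there is $X$ with $G(X)=1$ and $\sigma(X,z'-z)\ge D$ on $U_\nu\times U_{\nu'}$. The Weyl quantization is covariant under affine symplectic maps. We may therefore assume that $\partial_X=\pm\partial_{\xi_1}$, that $x_1\le0$ on $U_\nu$, and that $x_1\ge D$ on $U_{\nu'}$.

The kernel of $\OW(a)\chi_{\{x_1\ge D/2\}}$ is then supported in $\{x_1\le-D/2\}\times\{y_1\ge D/2\}$. On this set it equals the kernel of $\OW(\partial_{\xi_1}^ja)$ divided by $(2\pi i(y_1-x_1))^j$. The formula
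$$(y_1-x_1)^{-j}=\frac1{(j-1)!}\int_0^\infty e^{ux_1}e^{-uy_1}u^{j-1}\,du$$
and (H2) give
$$\|\OW(a)\chi_{\{x_1\ge D/2\}}\|\le D^{-j}\|\OW(\partial_X^ja)\|\le C_jD^{-j}\|a\|_{j+l_0,g}.$$
In the same way, $\|\chi_{\{x_1<D/2\}}\OW(\vf_{\nu'})\|\le C_jD^{-j}$. For $D<1$ we use (H2) alone. In both cases, if $b\ge4s_0+2$,
$$\|\OW(a)\OW(\vf_{\nu'})\|\le C_j\|a\|_{j+l_0,g}\,d(\nu,\nu')^{-j/b}.$$
Summing over dyadic ranges of $d(\nu,\nu')$ with the help of (i) proves (ii).
\end{proof}

\subsection{The trace formula}

\begin{proof}[Proof of Theorem \ref{B}, parts (i) and (ii)]
Part (i) follows from (ii) on letting $m\to\infty$. To prove (ii), fix a large $N$. Constants denoted by $C$ or $c$ may depend on $f$ and $m$, whereas $C_0,c_0,c_1,c_2$ depend only on $g$. Put
$$\lambda=N^{-1-1/m},\qquad p=1+\frac1{m+1},\qquad I=\Big\{\nu:\sup_{U_\nu}|f|>\lambda\Big\}.$$

\emph{The cells on which $f$ is large.}
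Let $\nu\in I$, and identify $U_\nu$ affinely with the unit ball. Within distance $\delta$ of a point where $|f|>\lambda$, the function $f$ differs from its Taylor polynomial of degree $m-1$ by at most $C\delta^m$. Take $\delta=c\lambda^{1/m}$ with $c$ small. The equivalence of norms on polynomials of bounded degree gives
$$\int_{U_\nu}|f|^p\ge c\,\lambda^{p+2n/m}|U_\nu| .$$
Since $f\in L^p$ and the overlap is bounded, we obtain, with $c_1=4n+3$,
\begin{equation}\label{vol}
V:=\sum_{\nu\in I}|U_\nu|\le C\lambda^{-p-2n/m}\le CN^{1+c_1/m},\qquad\#I\le CV .
\end{equation}
Let $\phi=\sum_{\nu\in I}\vf_\nu$. Wherever $\phi\ne1$ we have $|f|\le\lambda$. Hence
$$\|f(1-\phi)\|_2^2\le\lambda^{2-p}\|f\|_p^p\le C/N .$$

\emph{Smoothing.}
Put $j=\max(2b^2,m-l_0)$, so that $j\ge m/(1+l_0)$. For $\nu\in I$, let $a_\nu$ be a mollification of $f\vf_\nu$ at $g_\nu$-scale $\eps=N^{-1-c_1}$. It is supported in $U_\nu$, and $|a_\nu-f\vf_\nu|\le C\eps$. If $j+l_0\le m$, then $\|a_\nu\|_{j+l_0,g}\le C$. Otherwise $j=2b^2$, and $\|a_\nu\|_{j+l_0,g}\le C\eps^{-2b^2-l_0}$. With $a=\sum_{\nu\in I}a_\nu$, \eqref{vol} gives in both cases
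\begin{equation}\label{split}
\|f-a\|_2\le CN^{-1/2},\qquad\sum_{\nu\in I}\|a_\nu\|_{j+l_0,g}\le CN^{c_2}.
\end{equation}

\emph{The cut-off.}
Put $R=N^{2b(c_2+1)/j}$. Let $J$ be the set of $\nu'$ such that $d(\nu,\nu')\le R$ for some $\nu\in I$, and define
$$h=\sum_{\nu'\in J}\vf_{\nu'},\qquad H=\OW(h)=H^* .$$
Condition (a) of Proposition \ref{crit} follows from (H1) and (H2), with $C_0$ depending only on $g$. By Lemma \ref{conf}(i) and \eqref{vol},
$$\|h\|_2^2\le CR^bV\le CN^{1+c_0/m},$$
which is (b) with $\kappa=1+c_0/m$.

It remains to check (c). As $h=1$ on every $U_\nu$ with $\nu\in I$, we have $|\int P_N(f)f(1-h)|\le N\lambda\le1$. Next, $1-H=\sum_{\nu'\notin J}\OW(\vf_{\nu'})$, and the series converges weakly by (H2). Lemma \ref{conf}(ii) and \eqref{split} give $\|\OW(a)(1-H)\|\le C/N$. Therefore
$$\big|\Tr\big(P_N(T)T(1-H)\big)\big|\le N\|\OW(a)(1-H)\|+N^{1/2}\|f-a\|_2\,\|1-H\|\le C .$$
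Proposition \ref{crit} now applies.
\end{proof}

On the weak trace class, the conclusion can be stated without extended limits. Let $\lambda_j(T)$ be the eigenvalues of $T$, counted with algebraic multiplicity and ordered by decreasing modulus.

\begin{cor}\label{eig}
Let $f\in S(1,g)$ and $T=\OW(f)$. If $\mu(f,t)$ and $\mu(T,t)$ are $O(1/t)$, then
$$\sum_{j\le N}\lambda_j(T)=\int_{|f|>1/N}f+o(\log N).$$
\end{cor}

\begin{proof}
The preceding proof gives \eqref{pointwise} for every $\alpha>1$. Its right side is now at most $C(\alpha-1)\log N+O(1)$, with $C$ independent of $\alpha$. So $\Tr(P_N(T)T)-\int P_N(f)f=o(\log N)$.

The set $\{|f|>1/N\}$ and the support of $P_N(f)$ both have measure $O(N)$, and $|f|=O(1/N)$ outside each of them. The integrals of $f$ over these two sets thus differ by $O(1)$. Finally, on the weak trace class the sums $\sum_{j\le N}\lambda_j$ are additive up to $o(\log N)$; see \cite{LSZ} or \cite[Section 2]{PT2}. Together with \eqref{four}, this gives $\Tr(P_N(T)T)=\sum_{j\le N}\lambda_j(T)+o(\log N)$.
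\end{proof}

\section{Counterexamples on $\R^n$}\label{4}

This section proves the remaining statements. We first show that the Dixmier trace of a sum of blocks of mass one records the exponential scale of the blocks. We then construct blocks whose operators and symbols have different scales.

\subsection{Sums of blocks}

\begin{defn}\label{block}
Let $b>0$. A sequence $(x_k)_{k\ge k_0}$ of functions, or of operators, is a sequence of \emph{blocks of scale $b$} if $x_k=y_k+z_k$, where
$$\|y_k\|_1=O(1),\qquad\tau(y_k)\to1,\qquad\|z_k\|_1=O(e^{-c\sqrt k})\ \text{ for some }c>0,$$
and all nonzero values, or eigenvalues, of $|y_k|$ are $e^{-bk+O(k^{3/4})}$. For operators we also require $y_k\ge0$.
\end{defn}

Fix an integer $m\ge1$. For $1\le l\le e^{(2m+1)k}$, let $x_{k,l}=y_{k,l}+z_{k,l}$ be copies of $x_k$ under measure preserving maps or unitary conjugations. We call the copies \emph{separated} if all the $y_{k,l}$ have mutually orthogonal supports. Put
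$$w_k=\psi(e^k)-\psi(e^{k-1}),\qquad M_k=\lfloor e^{2mk}\rfloor,\qquad I_k=\Z\cap(e^{2mk},e^{(2m+1)k}],$$
and define
\begin{equation}\label{sums}
X=\sum_k\frac{w_k}{M_k}\sum_{l=1}^{M_k}x_{k,l},\qquad X'=\sum_k\sum_{l\in I_k}\frac{x_{k,l}}{kl}.
\end{equation}
The weights $w_k$ grow at most polynomially, and $\sum_{l\in I_k}(kl)^{-1}\le2$. So the $z$-parts of both series converge in $L^1$, and the $y$-parts converge in $L^2\cap L^\infty$.

\begin{prop}\label{assemble}
Consider separated copies of blocks of scale $b$, and put $\beta=2m+b$.
\begin{enumerate}
\item[(i)] $X\in\M_\psi$ and $\tau_{\psi,\omega}(X)=\beta^{-k_\psi}$.
\item[(ii)] $\mu(X',t)=O(1/t)$, and the Dixmier trace of $X'$ for $\psi(t)=\log(1+t)$ is $\log(1+1/\beta)$. If all $y_k\ge0$, then $\lambda\,n(X',\lambda)\to\log(1+1/\beta)$ as $\lambda\downarrow0$.
\end{enumerate}
\end{prop}

\begin{proof}
None of the conclusions is affected by an $L^1$ perturbation. For the last one, this follows from $n(x+z,\lambda+\lambda')\le n(x,\lambda)+n(z,\lambda')$ and $\lambda n(z,\lambda)\to0$ for $z\in L^1$. So we assume that $z_k=0$.

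(i) Decompose $M_k^{-1}\sum_ly_{k,l}=\sum_{j=0}^3i^jY_{k,j}$ into positive parts. Each $Y_{k,j}$ has bounded $L^1$ norm, uniform norm at most $e^{-\beta k+o(k)}$, and support of trace at most $e^{\beta k+o(k)}$. Put $X_j=\sum_kw_kY_{k,j}$. Fix $\eps\in(0,1)$, and let $k_\pm=(1\pm\eps)\beta^{-1}\log t$. For large $t$,
$$\sum_{k\le k_-}w_k\tau(Y_{k,j})\le K(X_j,t)\le\sum_{k\le k_+}w_k\tau(Y_{k,j})+t\sum_{k>k_+}w_k\|Y_{k,j}\|_\infty .$$
The last term tends to $0$. By \eqref{index}, the sum of the $w_k$ over $k_-<k\le k_+$ is $(O(\eps)+o(1))\psi(t)$. Hence $X_j\in\M_\psi$, and
$$\sum_ji^jK(X_j,t)=\sum_{k\le\beta^{-1}\log t}w_k\tau(y_k)+o(\psi(t))=(\beta^{-k_\psi}+o(1))\psi(t).$$

(ii) Define measures $\nu_k(B)=\tau(y_k\chi_B(|y_k|))$ on $(0,\infty)$, and put
$$n^\sharp(\lambda)=\tau\big(\sgn(X')\chi_{(\lambda,\infty)}(|X'|)\big).$$
Since the copies are separated,
$$\lambda n^\sharp(\lambda)=\sum_k\frac1k\int F_k\Big(\frac s{k\lambda}\Big)d\nu_k(s),\qquad F_k(t)=\frac{\#\{l\in I_k:l<t\}}t\in[0,1].$$
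Write $u=\log(1/\lambda)$. On the support of $\nu_k$, the argument of $F_k$ has logarithm $u-bk+O(k^{3/4})$. For fixed small $\eps>0$ and $u\to\infty$, it follows that:
\begin{itemize}
\item $F_k\le e^{-\eps u/2}$ when $k<(1-\eps)u/(\beta+1)$;
\item $F_k\to1$ uniformly when $(1+\eps)u/(\beta+1)\le k\le(1-\eps)u/\beta$;
\item $F_k=0$ when $k>(1+\eps)u/\beta$.
\end{itemize}
The other values of $k$ contribute $O(\eps)$. The $\nu_k$ have bounded variation and total mass tending to $1$. Hence $\lambda n^\sharp(\lambda)\to\log(1+1/\beta)$. If all $y_k\ge0$, then $n^\sharp(\lambda)=n(X',\lambda)$.

In general, the same computation for $|y_k|$ gives $\lambda n(X',\lambda)=O(1)$, that is, $\mu(X',t)=O(1/t)$. Moreover,
$$\tau\big(X'\chi_{(\lambda,\infty)}(|X'|)\big)=\lambda n^\sharp(\lambda)+\int_\lambda^\infty n^\sharp(s)\,ds\sim\log(1+1/\beta)\log(1/\lambda).$$
For $\lambda=1/N$, the left side is $\tau(P_N(X')X')+O(1)$, as in the proof of Corollary \ref{eig}. We conclude by Lemma \ref{trunc}.
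\end{proof}

\subsection{Projections with small nonnegative symbols}
For $\theta\in\T=\R/\Z$, let $\pi_\theta$ be the orthogonal projection in $\C^{\{-1,0,1\}}$ onto the span of $\delta_0$ and $\delta_1+\e(\theta)\delta_{-1}$. Its nonzero entries are
$$\pi_\theta(0,0)=1,\qquad\pi_\theta(\pm1,\pm1)=\tfrac12,\qquad\pi_\theta(\mp1,\pm1)=\tfrac12\e(\pm\theta).$$
Identify $\{-1,0,1\}^k$ with $\Lambda_k=\{a\in\Z:|a|<3^k/2\}$ through the expansion $a=\sum_{j=0}^{k-1}a_j3^j$. For $\theta\in\T^k$, the operator $\Pi_\theta=\bigotimes_j\pi_{\theta_j}$ is a projection of rank $2^k$ on $\ell^2(\Lambda_k)$.

If $\Pi_\theta(a,a')\ne0$, then $a_j'=\pm a_j$ for all $j$. So the midpoint $(a+a')/2$ belongs to $\Lambda_k$ and has digits $(a_j+a_j')/2$. The discrete Weyl symbol of $\Pi_\theta$ therefore factorizes:
\begin{equation}\label{W}
W_\theta(q,\xi):=\sum_{v\in\Z}\Pi_\theta(q+v,q-v)\,\e(-2v\xi)=\prod_{j=0}^{k-1}w(q_j,\theta_j+2\cdot3^j\xi),
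\end{equation}
where $w(\pm1,s)=\frac12$ and $w(0,s)=1+\cos2\pi s$. In particular $0\le W_\theta\le2^k$, and $W_\theta(q,\cdot)$ is a trigonometric polynomial of degree less than $3^k$.

\begin{lemma}\label{LD}
For each $\xi\in\R$, the measure $2^{-k}W_\theta(q,\xi)\,d\theta$ on $\Lambda_k\times\T^k$ is a probability measure. The set on which
\begin{equation}\label{atyp}
|\log W_\theta(q,\xi)+\gamma k|>k^{3/4}
\end{equation}
has probability at most $Ce^{-c\sqrt k}$, where $C,c>0$ are absolute constants.
\end{lemma}

\begin{proof}
After a translation of $\theta$, the measure is the $k$-th power of the probability measure $\frac12w(q,s)\,ds$ on $\{-1,0,1\}\times\T$. Thus $\log W_\theta$ is a sum of $k$ independent copies of $\log w$. We have
$$\int_\T\log(1+\cos2\pi s)\,ds=-\log2,\qquad\int_\T\cos(2\pi s)\log(1+\cos2\pi s)\,ds=1 .$$
So the mean of $\log w$ is $\frac12\log\frac12+\frac12(1-\log2)=-\gamma$. Both $w$ and $1/w$ have finite expectation. Hence the expectation of $e^{u(\log w+\gamma)}$ is at most $e^{Cu^2}$ for $|u|\le\frac12$. Markov's inequality with $u=\pm c'k^{-1/4}$, for a small $c'>0$, gives the estimate.
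\end{proof}

\subsection{The Weyl quantization}

\begin{proof}[Proof of Theorem \ref{B}(iii) and of Theorem \ref{C}]
Let $\phi(x)=2^{n/4}e^{-\pi|x|^2}$ on $\R^n$ and $\Gamma(z)=2^ne^{-2\pi|z|^2}$ on $\R^{2n}$. For $a\in\R$, write $\phi_a$ and $\Gamma_a$ for their translates by $a$ in the variable $x_1$. The rank one operator $|\phi_a\rangle\langle\phi_{a'}|$ has Weyl symbol $\Gamma_{(a+a')/2}\,\e(-(a-a')\xi_1)$. By \eqref{W}, the positive operator
$$B_k=2^{-k}\sum_{a,a'\in\Lambda_k}\Pi_\theta(a,a')\,|\phi_{ka}\rangle\langle\phi_{ka'}|$$
has the nonnegative Weyl symbol
$$b_k(x,\xi)=2^{-k}\sum_{q\in\Lambda_k}W_\theta(q,k\xi_1)\,\Gamma_{kq}(x,\xi).$$
We take $k\ge3$ and choose $\theta=\theta(k)$ below.

\emph{The $B_k$ are blocks of scale $\log2$.}
Replace $\phi$ by its normalized restriction to $|x|<k/2$. This changes $B_k$ by $O(9^ke^{-ck^2})$ in trace norm. The translates become orthonormal, so the new operator is $2^{-k}$ times a projection of rank $2^k$. In particular, $\int b_k=\Tr B_k\to1$.

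\emph{The $b_k$ are blocks of scale $\log2+\gamma$.}
In the $q$-th term of $b_k$, discard the points at distance at least $k^{1/3}$ from the centre of $\Gamma_{kq}$. Discard also the points at which $(q,k\xi_1)$ satisfies \eqref{atyp}. By Lemma \ref{LD} and Fubini's theorem, the average over $\theta$ of the total discarded mass is at most
$$Ce^{-c\sqrt k}+\int_{|z|\ge k^{1/3}}\Gamma=O(e^{-c\sqrt k}).$$
Choose $\theta$ for which the discarded mass is at most this average. The remaining terms have disjoint supports, and their nonzero values are $2^{-k}e^{-\gamma k+O(k^{3/4})}$.

\emph{Summation.}
Take copies translated in $x_1$ by integers $t_{k,l}$, chosen so that the slabs $|x_1-t_{k,l}|\le k3^k$ are disjoint. These copies are separated, both as operators and as symbols. Each series in \eqref{sums} then gives a positive operator together with its nonnegative Weyl symbol $f$.

By Bernstein's inequality for $W_\theta(q,\cdot)$, we have for $|\alpha|\le m$
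$$|\partial^\alpha b_k|\le C_m(k3^k)^m\sum_{q\in\Lambda_k}\Gamma_{kq}^{1/2}.$$
The centres $t_{k,l}+kq$ are distinct integers, and $\sum_{a\in\Z}\Gamma_a^{1/2}$ is bounded. The coefficients in \eqref{sums} are $O(k^{k_\psi+1}e^{-2mk})$, and $3<e^2$. So both series of symbols converge in $C^m_b$.

Proposition \ref{assemble}(i) now gives
$$\Tr_{\psi,\omega}\big(\OW(f)\big)=(2m+\log2)^{-k_\psi},\qquad\int_{\psi,\omega}f=(2m+\log2+\gamma)^{-k_\psi}$$
for the first series, which is Theorem \ref{B}(iii). Proposition \ref{assemble}(ii), applied to the second series, is Theorem \ref{C}.
\end{proof}

\subsection{The Kohn--Nirenberg quantization}
The Kohn--Nirenberg symbols of the operators $B_k$ are not positive, and the previous argument does not control their $L^1$ norms. We first represent $\Pi_\theta$ on a finite group in such a way that its Weyl symbol becomes a Kohn--Nirenberg symbol. We then transfer the result to $\R^n$.

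Let $d=3^k$ and $\Z_d=\Z/d\Z$, and put $\e_d(t)=\e(t/d)$. Division by $2$ is understood in $\Z_d$. The symbol of an operator $A$ on $\ell^2(\Z_d^2)$ is
$$a(x,\eta)=\sum_{y\in\Z_d^2}A(x,y)\,\e_d((y-x)\cdot\eta),\qquad x,\eta\in\Z_d^2 .$$
Each point $(x,\eta)$ is given the mass $d^{-2}$, so that $\Tr A=\int a$.

\begin{lemma}\label{mag}
There is an operator $A_k$ on $\ell^2(\Z_d^2)$, equal to $6^{-k}$ times a projection of rank $6^k$, whose symbol satisfies $0\le a_k\le1$ and $\int a_k=1$. The integral of $a_k$ over the set where $|\log a_k+(\log6+\gamma)k|>k^{3/4}$ is $O(e^{-c\sqrt k})$.
\end{lemma}

\begin{proof}
Identify $\Lambda_k$ with $\Z_d$. To a function $W$ on $\Z_d^2$ associate the matrix
$$\operatorname{op}(W)(a,a')=d^{-1}\sum_{t\in\Z_d}W\big(\tfrac{a+a'}2,t\big)\,\e_d((a-a')t).$$
By \eqref{W}, $\Pi_\theta=\operatorname{op}(W)$ for $W(q,t)=W_\theta(q,t/d)$. For $v\in\Z_d^2$, let $D_v$ be the matrix associated with the character $z\mapsto\e_d(v\cdot z)$. Thus $D_vu(a)=\e_d(v_1a+v_1v_2/2)u(a+v_2)$, and these matrices form a basis of $M_d(\C)$.

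Put $x^\perp=(x_2,-x_1)/2$, and define magnetic translations on $\ell^2(\Z_d^2)$ by
$$U_vu(x)=\e_d(v\cdot x^\perp)\,u(x+v).$$
Direct computation gives $D_v^*=D_{-v}$, $U_v^*=U_{-v}$, and
$$D_vD_{v'}=\e_d(v'\cdot v^\perp)D_{v+v'},\qquad U_vU_{v'}=\e_d(v'\cdot v^\perp)U_{v+v'} .$$
So $D_v\mapsto U_v$ extends to a unital $*$-representation $\iota$ of $M_d(\C)$, necessarily of multiplicity $d$. The symbol of $U_v$ is $\e_d(v\cdot(\eta+x^\perp))$. By linearity, $\iota(\Pi_\theta)$ is a projection of rank $6^k$ with symbol $W(\eta+x^\perp)$.

Let $A_k=6^{-k}\iota(\Pi_\theta)$. For each $x$, the map $\eta\mapsto\eta+x^\perp$ is bijective. So the integral to be estimated is the average, over $\xi\in d^{-1}\Z/\Z$, of the sum of $2^{-k}W_\theta(q,\xi)$ over those $q$ which satisfy \eqref{atyp}. By Lemma \ref{LD}, it is $O(e^{-c\sqrt k})$ for a suitable $\theta$.
\end{proof}

\begin{lemma}\label{transfer}
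There are a Schwartz function $\varrho$ on $\R^{2n+4}$ and a constant $C$, both independent of $d$, with the following property. For $L\ge d$ and $0<\delta<\delta(L)$, there are linear maps $V=V_{L,\delta}:\ell^2(\Z_d^2)\to C_c^\infty(\R^n)$ such that $V^*V\to1$ as $L\to\infty$, uniformly in $\delta$. If $A$ has symbol $a$, then the Kohn--Nirenberg symbol $f_{L,\delta}$ of $VAV^*$ satisfies $\|f_{L,\delta}\|_\infty\le C\|a\|_\infty$, and
\begin{equation}\label{lim}
\lim_{L\to\infty}\lim_{\delta\to0}\int_{\R^{2n}}\Theta(|f_{L,\delta}|)=\int_{\Z_d^4\times\R^{2n+4}}\Theta(|a\otimes\varrho|)
\end{equation}
for every Lipschitz function $\Theta$ on $[0,\infty)$ with $\Theta(0)=0$.
\end{lemma}

\begin{proof}
Fix a real function $\vf\in C_c^\infty(-\frac12,\frac12)$ with $\|\vf\|_2=1$. The projection onto $\vf$ has Kohn--Nirenberg symbol $\rho(s,\zeta)=\vf(s)\overline{\hat\vf(\zeta)}\,\e(-s\zeta)$. We take $\varrho=\rho^{\otimes(n+2)}$. It suffices to treat $n=1$, since one can then take the tensor product with $\vf$ in each of the other variables.

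Put $\alpha=(1,\sqrt2)$ and $\Phi(x)=(d/L)\vf(x_1/L)\vf(x_2/L)$ for $x\in\Z^2$. Extend functions on $\Z_d^2$ periodically, and define
$$Vu(t)=\sum_{x\in\Z^2}\Phi(x)\,u(x)\,\delta^{-1/2}\vf\Big(\frac{t-\alpha\cdot x}\delta\Big).$$
The sum is finite, and its terms have disjoint supports when $\delta$ is small. Hence $V^*V$ is diagonal, and its entries are the sums of $\Phi^2$ over the residue classes. These are Riemann sums tending to $1$.

The symbol of an operator with kernel $\mathcal K$ is $\int\mathcal K(t,t')\e((t'-t)\xi)\,dt'$. Thus $f_{L,\delta}$ is supported over the intervals $|t-\alpha\cdot x|\le\delta/2$, where it is given by
$$f_{L,\delta}(\alpha\cdot x+\delta s,\xi)=\rho(s,\delta\xi)\,a_L(x,\xi\alpha),$$
$$a_L(x,\vartheta)=\sum_{y\in\Z^2}\Phi(x)A(x,y)\Phi(y)\,\e((y-x)\cdot\vartheta),\qquad\vartheta\in\T^2 .$$
Substitute $\zeta=\delta\xi$. The line $\R\alpha$ is equidistributed in $\T^2$, so
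\begin{equation}\label{lim1}
\lim_{\delta\to0}\int\Theta(|f_{L,\delta}|)=\sum_{x\in\Z^2}\int_{\T^2}\int_{\R^2}\Theta\big(|\rho(s,\zeta)\,a_L(x,\vartheta)|\big)\,ds\,d\zeta\,d\vartheta .
\end{equation}
Now insert $A(x,y)=d^{-2}\sum_\eta a(x,\eta)\e_d((x-y)\cdot\eta)$ and apply Poisson summation in $y$. This gives
$$a_L(x,\vartheta)=\sum_{\eta\in\Z^2}a(x,\eta)\prod_{j=1}^2\rho\big(x_j/L,\ L(\vartheta_j-\eta_j/d)\big).$$
For $L\ge d$, the uniform bound on $f_{L,\delta}$ follows.

On the square of side $1/d$ centred at $\eta/d$, the terms with index different from $\eta$ add up to $O(L^{-4})$. As only $O(L^2)$ points $x$ occur, these terms do not affect the limit of \eqref{lim1}. On this square, substitute $\vartheta=\eta/d+\zeta'/L$. The sum over $x$ in each residue class becomes a Riemann sum of mesh $d/L$, multiplied by $d^{-2}$. Letting $L\to\infty$ yields \eqref{lim}.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{A}]
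In view of Theorem \ref{KNpos}, only the counterexamples remain. Put $b=\log6+\gamma$, and apply Lemma \ref{transfer} to $A_k$ with two functions $\Theta$. The first is $\Theta_0(t)=t$. The second is a Lipschitz function with $0\le\Theta_1(t)\le t$, such that
$$\Theta_1(t)=0\ \text{ if }|\log t+bk|\le2k^{3/4},\qquad\Theta_1(t)=t\ \text{ if }|\log t+bk|\ge3k^{3/4}.$$
For $\Theta_0$, the right side of \eqref{lim} is $\|\varrho\|_1$. For $\Theta_1$, Lemma \ref{mag} bounds it by
$$Ce^{-c\sqrt k}\,\|\varrho\|_1+\int_{|\log|\varrho||>k^{3/4}}|\varrho| .$$
This is $O(e^{-c\sqrt k})$, because $\varrho$ is bounded and $|\varrho|^{1/2}$ is integrable.

We can therefore choose $L$ and $\delta$, depending on $k$, so that $\|V^*V-1\|\le2^{-k}$ and the symbol $f_k$ of $T_k=VA_kV^*$ satisfies
$$\|f_k\|_\infty+\|f_k\|_1=O(1),\qquad\int_{|\log|f_k|+bk|>3k^{3/4}}|f_k|=O(e^{-c\sqrt k}).$$
Moreover, $\int f_k=\Tr T_k\to1$. Thus the $f_k$ are blocks of scale $\log6+\gamma$. The operators $T_k$ are positive, with nonzero eigenvalues between $6^{-k}/2$ and $2\cdot6^{-k}$. They are blocks of scale $\log6$.

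Dilations and translations of $\R^n$ act unitarily on operators, and by measure preserving maps on symbols. As the kernel of $T_k$ has compact support, we can use them to place the required copies in pairwise disjoint subcubes of $[0,1]^n$. These copies are separated. Form the series \eqref{sums} with $m=1$. Each of them gives a positive operator with compactly supported kernel and bounded symbol. For the first, Proposition \ref{assemble}(i) gives
$$\Tr_{\psi,\omega}\big(\OK(f)\big)=(2+\log6)^{-k_\psi},\qquad\int_{\psi,\omega}f=(2+\log6+\gamma)^{-k_\psi}.$$
These numbers differ when $k_\psi>0$. By Proposition \ref{assemble}(ii), the second series gives the counterexample in the weak trace class.
\end{proof}

\end{document}
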